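\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The Minimum Number of Chains and Antichains in a Poset}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given integers $k$ and $n$, let $\Lambda_k(n)$ be the minimum total number of $(k+1)$-element chains and antichains in a poset of order $n$. Samotij and Sudakov posed the problem of determining this function, and asked whether the minimum is attained by a poset of dimension two. We solve the problem, and answer the question affirmatively, for every sufficiently large $k$ and every $n\ge k^{2k}$. We show that each extremal poset splits into $k$ chains or into $k$ antichains of almost equal sizes. In particular, the minimum density is asymptotically $k^{-k}$.

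The approximate structure of an extremal poset is obtained by studying the minimal elements of Poisson samples. The exact result then follows by the strictness and flip-aversion method of Pikhurko, Slia\v can and Tyros.
\end{abstract}

\section{Introduction}

By a \emph{poset} we mean a finite partially ordered set, and its \emph{order} is the number of its elements. Call a subset of a poset \emph{homogeneous} if it is a chain or an antichain. Let $\Lambda_k(P)$ be the number of homogeneous $(k+1)$-subsets of $P$, and consider the extremal function
\[
\Lambda_k(n):=\min\{\Lambda_k(P): P\text{ is a poset of order }n\}.
\]
The theorem of Dilworth~\cite{Di}, or that of Mirsky~\cite{Mi}, shows that $\Lambda_k(n)>0$ exactly when $n>k^2$. Thus determining $\Lambda_k(n)$ is the supersaturation problem for these theorems.

\begin{example}\label{ex}
Split $n$ elements into $k$ parts whose sizes $n_1,\dots,n_k$ differ by at most one. Either make the parts into mutually incomparable chains, or make them into antichains placed one above another. In both posets the number of homogeneous $(k+1)$-sets is
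\[
t_k(n):=\sum_{i=1}^k\binom{n_i}{k+1},
\]
which is $(k^{-k}+o(1))\binom n{k+1}$ as $n\to\infty$.
\end{example}

Averaging over $(k^2+1)$-subsets gives $\Lambda_k(n)\ge\binom n{k+1}/\binom{k^2+1}{k+1}$ for $n>k^2$. For large $n$, this falls short of $t_k(n)$ by a factor of roughly $e^k$.

Earlier work concerns posets of dimension at most two. These correspond to permutations, with homogeneous sets being monotone subsequences. Let $m_k(n)$ be the minimum of $\Lambda_k(P)$ over such posets of order $n$, so that $\Lambda_k(n)\le m_k(n)\le t_k(n)$. Myers~\cite{My} conjectured that $m_k(n)=t_k(n)$, and derived the case $k=2$ from the formula of Goodman~\cite{Go}. Balogh, Hu, Lidick\'y, Pikhurko, Udvari and Volec~\cite{BHLPUV} used flag algebras to settle the case when $k=3$ and $n$ is large. The asymptotic version for layered permutations was proved by de Oliveira Bastos and Coregliano~\cite{BC}. Samotij and Sudakov~\cite{SS} proved the conjecture for large $k$ and $n\le k^2+ck^{3/2}/\log k$.

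In the same paper, Samotij and Sudakov posed the problem of determining $\Lambda_k(n)$ and asked whether $\Lambda_k(n)=m_k(n)$. As they explain, their proof repeatedly exchanges the roles of chains and antichains, which is possible only in dimension at most two. The purpose of this paper is to deal with arbitrary posets.

\begin{theorem}\label{th:main}
There is $k_0$ such that, for all $k\ge k_0$ and $n\ge k^{2k}$,
\[
\Lambda_k(n)=m_k(n)=t_k(n).
\]
Moreover, a poset of order $n$ is extremal if and only if it can be partitioned into $k$ chains or into $k$ antichains, with sizes differing by at most one, so that every homogeneous $(k+1)$-set lies inside a part.
\end{theorem}

Our route to the exact result is that of Pikhurko, Slia\v can and Tyros~\cite[Section~5]{PST}. First, cloning shows that no vertex of an extremal configuration makes an unusual contribution. Next, once the approximate structure is known, one checks two local conditions. \emph{Strictness} says that every vertex has to attach like a vertex of one of the parts. \emph{Flip-aversion} says that every wrong pair costs more than it saves.

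In~\cite{PST} the approximate structure is read from a flag algebra certificate. This is not available when $k$ is unbounded, and most of our work goes into replacing it. Since there is no symmetry between chains and antichains, the two posets of Example~\ref{ex} need different arguments, and all mixtures of them have to be excluded. We compare the numbers of chains below the elements with the sizes of suitable random antichains.

Two further ideas are borrowed. Bounding a number of configurations through the probability that a greedy process produces them is in the spirit of Kr\'al', Norin and Volec~\cite{KNV}. In Lemma~\ref{lm:switch} we replace a minimal element by an element that lies above it alone; this exchange was used by Samotij and Sudakov~\cite{SS}.

Section~\ref{se:random} develops the random antichain method, and Section~\ref{se:levels} turns it into inequalities for chain counts. The stability result is proved in Section~\ref{se:stab}, and Theorem~\ref{th:main} in Section~\ref{se:exact}.

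\section{Notation and preliminaries}

The following conventions are in force until the end of Section~\ref{se:exact}.

\begin{assumption}
\begin{enumerate}
\item We fix a small constant $\eta>0$ and then a much smaller constant $\e>0$. The integer $k$ is sufficiently large and $n\ge k^{2k}$. Put $w:=1+\e$ and $h:=wk$.
\item $P$ is a poset of order $n$ with $\Lambda_k(P)=\Lambda_k(n)$.
\item $\sigma$ is the uniform measure on $P$ of total mass $(1-e^{-k})kh$.
\end{enumerate}
\end{assumption}

Unless stated otherwise, integrals are taken with respect to $\sigma$, the constants in $O(\cdot)$ are absolute, and $o(\cdot)$ refers to $k\to\infty$. The symbol $\nu$ stands for a \emph{negligible} quantity, that is, one whose absolute value is at most $k^{-C}$ for every fixed $C$ and all large $k$, uniformly in the other variables. Different occurrences of $\nu$ may differ. An event holds \emph{with overwhelming probability} (w.o.p.) if its probability is $1-\nu$.

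When sampling, we replace each element of $P$ by an interval of the same mass, consisting of mutually incomparable \emph{points}. Functions on $P$ are constant on these intervals. Let $\dn x$ and $\up x$ be the sets of points strictly below and strictly above $x$, and put
\[
K\psi(x):=\int_{\dn x}\psi .
\]
The \emph{volume} of a family of $j$-sets of points is its measure under $\sigma^j/j!$. Let $h^jN_j(x)$ be the $\sigma^j$-measure of those $j$-tuples of elements, repetitions allowed, which together with $x$ form a homogeneous set. Define $N_j^{\rm c}(x)$ in the same way, counting chains only.

\begin{lemma}\label{lm:link}
For all $x\in P$ and $j\ge k$ we have $N_j(x)\le1$ and $N^{\rm c}_{j+1}(x)\le N^{\rm c}_j(x)$.
\end{lemma}

\begin{proof}
Some element $y$ lies in at most $(k+1)t_k(n)/n\le(n/k)^k/k!$ homogeneous $(k+1)$-sets. Replacing another element $x$ by a clone of $y$ cannot decrease $\Lambda_k(P)$. Hence every $x$ lies in at most $(n/k)^k/k!+\binom n{k-1}$ such sets. Allowing for repetitions, at most $(n/k)^k+2k^2n^{k-1}$ tuples contribute to $N_k(x)$. Thus $N_k(x)\le(1-e^{-k})^k(1+2k^{2-k})\le1$.

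The Loomis--Whitney inequality~\cite{LW} states that, for a finite set $S$ of $(j+1)$-tuples, $|S|^j$ is at most the product of the sizes of its $j+1$ projections on $j$ coordinates. So $N_j(x)^{1/j}$ and $N^{\rm c}_j(x)^{1/j}$ are non-increasing in $j$, and the lemma follows.
\end{proof}

Consequently, for $j>k$ and a function $y\ge0$, integration over all antichains $A$ of $j$ points gives
\begin{equation}\label{eq:vol}
\int\frac1j\sum_{a\in A}y(a)\,d\mathrm{vol}(A)\le\frac{h^{j-1}}{j!}\int y .
\end{equation}
In particular, these antichains have volume at most $kh^j/j!$.

We use standard properties of Poisson processes, including the Mecke formula (see~\cite{LP}), and the following concentration bound.

\begin{lemma}\label{lm:conc}
Split a Poisson process $\Pi$ into $\Pi_1,\dots,\Pi_k$ by labelling its points independently and uniformly. If $\|Y(\Pi)-Y(\Pi\setminus\Pi_1)\|_r=O_r(D)$ for every $r\ge2$, then w.o.p.\ $|Y(\Pi)-\E Y(\Pi)|\le Dk^{0.6}$.
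\end{lemma}

\begin{proof}
Reveal $\Pi_1,\dots,\Pi_k$ in turn. Each martingale difference has $L^r$-norm $O_r(D)$, so Burkholder's inequality~\cite{Bu} gives $\|Y-\E Y\|_r=O_r(D\sqrt k)$. Now apply Markov's inequality.
\end{proof}

\section{Random antichain method}\label{se:random}

\subsection{Minimal points of a Poisson sample}

Given $\psi\ge0$, let $\Pi$ be the Poisson process of intensity $\psi\sigma$ and let $A$ be the set of its minimal points. Let $v$ be the $\psi\sigma$-measure of the set of points that lie above no point of $A$. The random antichain $A$ has density $e^{-v}\prod_{a\in A}\psi(a)$ with respect to volume. Define
\[
m(\psi):=\int\psi e^{-K\psi}=\E|A|=\E v,\qquad p(\psi):=\int\psi\,(K\psi)\,e^{-K\psi}.
\]
Comparison with the density for $(1+\theta)\psi$ shows that $\E\big((1+\theta)^{|A|}e^{-\theta v}\big)=1$ for every $\theta>-1$. By Markov's inequality,
\begin{equation}\label{eq:tails}
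\Prob\big(|A|=j,\ v\le j-j^{2/3}\big)\le e^{-j^{1/3}/2},\qquad
\Prob\big(|A|\le k,\ v\ge k+k^{2/3}\big)=\nu .
\end{equation}
If $\psi\le\lambda$, then~\eqref{eq:vol} gives
\begin{equation}\label{eq:ev}
\E\big(e^v\one_{|A|=j}\big)\le k(\lambda h)^j/j!\qquad\text{for }j>k .
\end{equation}
Thus $\Prob(|A|=j)\le e^{-j^{1/3}/2}+ke^{j^{2/3}}(\lambda h/j)^j$ for $j>k$. Summing over $j\ge(1+k^{-1/4})\max(k,\lambda h)$, we obtain
\begin{equation}\label{eq:crude}
m(\psi)\le(1+o(1))\max(k,\lambda h),\qquad \int\psi e^{-K\psi/2}=2m(\psi/2)\le3\max(k,\lambda h).
\end{equation}

A single point of $\Pi$ may hide many others. The next lemma gets rid of such points.

\begin{lemma}\label{lm:reg}
For all $\psi\ge0$ and $B\ge1$ there is $\psi'$ with $0\le\psi'\le\psi$ such that
\[
m(\psi')\ge m(\psi)+B\int(\psi-\psi')e^{-K\psi},\qquad\text{and}\qquad
\int_{\up y}\psi'e^{-K\psi'}\le2B\ \text{ whenever }\psi'(y)>0 .
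\]
\end{lemma}

\begin{proof}
Choose $\psi'$ to maximise $m(\psi')+B\int\psi'e^{-K\psi}$. The first inequality follows by comparison with $\psi$. The second holds because the partial derivative with respect to $\psi'(y)$ is non-negative.
\end{proof}

\subsection{Two sufficient conditions for $m(\psi)\le k+\nu$}

In both lemmas below, an antichain $A$ with more than $k$ points would be too spread out to be compatible with~\eqref{eq:vol}.

\begin{lemma}\label{lm:spread}
Fix $c>0$. Suppose that, on its support, $\psi$ is non-decreasing along the order and takes values in $[e^{-\log^2k},2\log^2k]$. Let $R\ge K\psi$ and $q:=\psi e^{-R}$. If $\int q\log(w\psi)\le-c\int q$, then $\int q\le k+\nu$.
\end{lemma}

\begin{proof}
Assume that $\int q\ge k$. Take $\psi'$ from Lemma~\ref{lm:reg} with $B=k^{0.1}$, and sample with intensity $\tau:=\psi'\sigma$. Since $\int q\le m(\psi')$, it is enough to prove that $\Prob(|A|>k)=\nu$.

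Let $Z:=\{K\psi'\le0.1\log k\}$. By~\eqref{eq:crude} and Lemma~\ref{lm:reg},
\[
\int(\psi-\psi')e^{-K\psi}+\int_{P\setminus Z}\psi'e^{-K\psi'}\le k^{0.95+o(1)},\qquad\tau(Z)\le k^{1.1+o(1)} .
\]
List the points of the support of $\psi$ along a linear extension in which $\psi$ is non-decreasing. For $s=1,\dots,k$, let $Z_s$ be the initial segment with $\int_{Z_s}q=s$. Then $\E|A\cap Z_s\cap Z|\ge s-k^{0.95+o(1)}$.

Removing $\Pi_1$ affects only the points that are in $\Pi_1$ or above a point of $\Pi_1$. We have $\tau(Z\cap\up y)\le2k^{0.2}$ on the support of $\tau$, and $\int\tau(Z\cap\up y)\,d\tau(y)\le\tau(Z)\log k$. So Lemma~\ref{lm:conc} applies with $D=k^{0.2}$. Thus w.o.p.\ $|A\cap Z_s|\ge s-k^{0.96}$ for all $s$.

If $|A|>k$, let $a_1,\dots,a_{k+1}$ be the first points of $A$ in our list. Outside an event of negligible probability,
\[
\sum_{i}\log(w\psi(a_i))\le\int_{Z_k}q\log(w\psi)+o(k)\le-ck+o(k).
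\]
The set $\{a_1,\dots,a_{k+1}\}$ has density $e^{-v'}\prod_i\psi'(a_i)$, where $v'$ is the $\tau$-measure of the points that precede $a_{k+1}$ and lie above no $a_i$. As $v'$ is a sum of $k+1$ independent standard exponential waiting times, the event that $|A|>k$ and $v'<k-k^{2/3}$ also has negligible probability. Outside these two events, the density is at most $w^{-k-1}e^{-k-ck+o(k)}$. The available volume is at most $w^{k+1}e^{k+o(k)}$ by~\eqref{eq:vol}, and the lemma follows.
\end{proof}

\begin{lemma}\label{lm:switch}
For every $\alpha>0$ there is $\delta>0$ such that the following holds when $\e\le\delta$. If $0\le\psi\le1+\delta$ and $p(\psi)\ge\alpha k$, then $m(\psi)\le k+\nu$.
\end{lemma}

\begin{proof}
In this proof, $L$, $c>0$ and the constants in $O(\cdot)$ may depend on $\alpha$ but not on $\delta$. Assume that $m(\psi)\ge k$. Take $\psi'$ from Lemma~\ref{lm:reg} with $B=1$, and put $R:=K\psi$, $R':=K\psi'$ and $\tau:=\psi'\sigma$. Again, it suffices to show that $\Prob(|A|>k)=\nu$ for the intensity $\tau$.

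By~\eqref{eq:crude}, there is $L$ such that the down-set $Z:=\{R\le L\}$ satisfies $\int_Z\psi Re^{-R}\ge\alpha k/2$. Also $m(\psi')-m(\psi)\le4\delta k$, so
\[
\int_Z\big(\psi Re^{-R}-\psi'R'e^{-R'}\big)\le L\int(\psi-\psi')e^{-R}+\int\psi'\big(e^{-R'}-e^{-R}\big)\le(4L+8)\delta k .
\]
Hence, for small $\delta$,
\begin{equation}\label{eq:pairs}
\int_Z\tau(Z\cap\up y)\,d\tau(y)=\int_ZR'\,d\tau\ge\alpha k/3 .
\end{equation}
Moreover, $\tau(Z)=O(k)$, and each $y\in Z$ with $\psi'(y)>0$ is comparable to a part of $Z$ of $\tau$-measure at most $L+2e^L$.

Call $y<a$ an \emph{isolated pair} if it is a component of the comparability graph of $\Pi\cap Z$. Let $e(y)$ be the $\tau$-measure of the set of $x\in Z$ with $\Pi\cap\dn x=\{y\}$, and let $Y$ be the sum of $e(y)$ over all isolated pairs. For each $y$, at least half of the pairs $(a,x)\in(Z\cap\up y)^2$ satisfy $a\not<x$. So, by the Mecke formula, $\E Y$ is at least a positive constant times $\int_Z\tau(Z\cap\up y)^2\,d\tau(y)$. By~\eqref{eq:pairs} and the Cauchy--Schwarz inequality, $\E Y\ge9ck$ for some $c>0$. Adding a point of $Z$ that is comparable to $d$ points of $\Pi\cap Z$ changes $Y$ by $O(d+1)$. Thus Lemma~\ref{lm:conc} applies with $D=1$, and w.o.p.\ $Y\ge8ck$.

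Now mark each point of $\Pi\cap Z$ independently with probability $1/2$. For a marked point $a$, let its \emph{cell} $Y_a$ consist of those $y\in Z$ for which $a$ is the only marked point above $y$. The cells are disjoint, and $\dn a$ meets no cell other than $Y_a$. Call $a$ a \emph{switch} if $\Pi\cap\dn a$ is empty (the switch is \emph{off}) or consists of a single unmarked point of $Y_a$ (the switch is \emph{on}). Obtain $\Pi^*$ from $\Pi$ by turning off each switch independently with a small probability $\rho$, that is, by deleting the point below it. Define $A^*$ and $v^*$ accordingly.

Each deleted point is replaced in $A^*$ by its switch, so $|A^*|\ge|A|$. The lower point $y$ of an isolated pair is deleted with probability $\rho/4$, independently for different pairs, and this adds at least $e(y)$ to $v$. Let
\[
\mathcal E:=\{|A|>k,\ v\ge k+c\rho k/2\}.
\]
By~\eqref{eq:tails} and Chebyshev's inequality, $\Prob(\Pi^*\in\mathcal E)\ge\Prob(|A|>k)/2-\nu$.

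Condition on the marked points, on the set of switches, and on all points outside the cells of the switches. The switches are then independent, and $a$ is on with probability $\mu_a/(1+\mu_a)$, where $\mu_a:=\tau(Y_a)/2$. In $\Pi^*$ this probability is multiplied by $1-\rho$. So the likelihood ratio of $\Pi^*$ to $\Pi$ has second moment $\prod_a(1+\rho^2\mu_a)\le e^{\rho^2\tau(Z)}$. The Cauchy--Schwarz inequality and~\eqref{eq:ev} give
\[
\Prob(\Pi^*\in\mathcal E)^2\le e^{O(\rho^2k)}\,\Prob(\Pi\in\mathcal E)\le k\exp\big(O(\rho^2k)+3\delta k-c\rho k/2\big).
\]
This is negligible if we choose first $\rho$ and then $\delta$ small enough.
\end{proof}

\section{Inequalities for chain counts}\label{se:levels}

For $j\ge0$, let $G_j:=\sum_{i\ge j}K^i1$. Thus $G_j(x)$ is the total volume of the chains in $\dn x$ that have at least $j$ points. We have $KG_j=G_{j+1}\le G_j$ and $G_0=1+KG_0$. Hence
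\begin{equation}\label{eq:super}
G_j(x)-G_j(y)\ge\int_{\dn x\setminus\dn y}G_j\qquad\text{whenever }y<x .
\end{equation}
Put $M_j(t):=\sigma\{G_j\le e^t\}$. From now on, a star denotes the same object for the poset obtained by reversing the order. This poset is also extremal, so all our lemmas apply to it. By Lemma~\ref{lm:link},
\begin{equation}\label{eq:two}
G_i(x)G^*_j(x)\le N^{\rm c}_{i+j}(x)\,e^h\le e^h\qquad\text{if }i+j\ge k .
\end{equation}
In particular, for $0\le j\le k$ and all $t$,
\begin{equation}\label{eq:twoM}
M_j(t)+M^*_{k-j}(h-t)\ge\sigma(P).
\end{equation}
On the set $S:=\{t\le\log G_j\le t+1\}$ we have $K\one_S\le e$. Applying~\eqref{eq:crude} to $\one_S$, we obtain
\begin{equation}\label{eq:local}
M_j(t+1)-M_j(t)=O(k).
\end{equation}
We use~\eqref{eq:local} without further mention to bound tails. For instance, it shows that the smoothing
\[
\Omega_j(t):=\int\exp(-G_je^{-t})
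\]
satisfies $\Omega_j=M_j+O(k)$ and $\Omega_j''=O(k)$.

It may help to keep Example~\ref{ex} in mind. When $j$ is about $k/2$ and $t$ is close to $wj$, the function $M_j(t)$ is about $kt$ for the $k$ chains and about $hj$ for the $k$ antichains.

\subsection{Inequalities that are tight for $k$ chains}

\begin{lemma}\label{lm:chain}
There is an absolute constant $c_1>0$ such that, for all $j$ and $t$,
\begin{enumerate}
\item[(a)] $\Omega_j'(t)\le k+\nu$;
\item[(b)] if $\Omega'_{j+1}(t)\ge(1-c_1)k$, then $\Omega'_{j+1}(t)+\Omega_{j+1}(t)-\Omega_j(t)\le k+\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f:=G_je^{-t}$ and $R:=Kf=G_{j+1}e^{-t}$. Then $\Omega_j'=\int fe^{-f}$ and $\Omega_j''=\int f(f-1)e^{-f}$.

Let $S:=\{|\log f|\le1/20\}$. For $x\in S$, apply~\eqref{eq:super} to a minimal $y\in S\cap\dn x$ (if there is one) to get $\sigma(S\cap\dn x)\le e^{0.1}-1$. By~\eqref{eq:crude}, $\sigma(S)\le1.2k$, so $\int_Sfe^{-f}\le k/2$. The function $f-1-\log f$ is non-negative, and is bounded away from zero outside $S$. Hence there is an absolute $c>0$ such that
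\begin{equation}\label{eq:gain}
\int fe^{-f}\log f\le\Omega_j''(t)-c\,\Omega_j'(t)\qquad\text{whenever }\Omega_j'(t)\ge0.9k .
\end{equation}

In each application of Lemma~\ref{lm:spread} below, we first set $\psi$ to zero where $\psi<e^{-\log^2k}$ or $\psi>2\log^2k$. This has a negligible effect on the integrals involved.

For (a), we may assume that $t$ maximises $\Omega_j'$, so that $\Omega_j''(t)=0$. Since $Kf\le f$ and $\log w<c/2$, the claim follows from~\eqref{eq:gain} and Lemma~\ref{lm:spread}, with $\psi=f$ and $q=fe^{-f}$.

For (b), let $\psi:=R+\theta(1-e^{R-f})$ with $\theta\in[0,1]$, and let $q:=\psi e^{-R}$. Then $\psi$ is non-decreasing along the order and $R\le\psi\le\min(f,R+1)$. So $K\psi\le R$. Also,
\[
\int q=\Omega'_{j+1}(t)+\theta\big(\Omega_{j+1}(t)-\Omega_j(t)\big).
\]
Take the largest $\theta$ for which $\int q\le k+1$. Then $\int(\psi-R)e^{-R}\le c_1k+1$. By (a) and $\Omega'''_{j+1}=O(k)$, we have $\Omega''_{j+1}(t)=O(\sqrt{c_1}\,k)$. Therefore~\eqref{eq:gain}, applied to $j+1$, gives
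\[
\int q\log\psi\le\int Re^{-R}\log R+\int(\psi-R)\big(1+\log(1+R)\big)e^{-R}\le-0.9ck+O(\sqrt{c_1}\,k),
\]
where the last integral was split at $R=c_1^{-1/2}$. If $c_1$ is small, Lemma~\ref{lm:spread} yields $\int q\le k+\nu$. Thus $\theta=1$, and (b) follows.
\end{proof}

We also need an initial condition. Let $\gamma$ be Euler's constant, so that $\E\log\xi=-\gamma$. Here and below, $\xi$ is a standard exponential random variable.

\begin{lemma}\label{lm:start}
If $\e k/20\le t\le2k$, then $\Omega_0(t)\le k(t-\gamma)+\nu$.
\end{lemma}

\begin{proof}
Put $g:=\log G_0\ge0$ and $a:=k^{-1/2}$. Let $T$ be a random variable with $\Prob(T>s)=1/(1+e^{a(s-\e k/50)})$, and let $\Phi(s):=\E\exp(-e^{s-T})$. We will prove that
\begin{equation}\label{eq:start}
\int\Phi(g)\le k\int_0^\infty\Phi(s)\,ds+\nu .
\end{equation}
This says that $\E\big(\Omega_0(T)-k(T-\gamma)\big)\le\nu$. The lemma then follows, because $T\le\e k/20$ w.o.p.\ and $\Omega_0'\le k+\nu$.

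We have $0\le-\Phi'\le a\Phi$ and $|\Phi''|\le a^2\Phi$. Put $\varphi(s):=s-\log\Phi(s)$, so that $1\le\varphi'\le1+a$ and $\varphi''=O(a^2)$. Define a measure $\omega$ on $[0,\infty)$ by
\[
\int_{[0,s]}e^{\varphi(t)}\,d\omega(t)=e^s/\varphi'(s).
\]
It has an atom of size $(1+o(1))\Phi(0)$ at $0$, and density $(1+o(1))\Phi$ elsewhere. Multiplying the last identity by $\varphi'(s)e^{-\varphi(s)}$ and integrating, we see that its total mass is $\int_0^\infty\Phi$.

Let $\psi_t:=\varphi'(g)\one_{g\ge t}$ and $R_t:=K\psi_t$. Fix $x$ and put $s:=g(x)$. Then $d\pi(t):=\varphi'(s)e^{\varphi(t)-s}d\omega(t)$ is a probability measure on $[0,s]$. As $KG_0=G_0-1$, both $R_t(x)$ and $\varphi(s)-\varphi(t)$ have $\pi$-mean $\varphi'(s)(1-e^{-s})$. So their difference $d(t):=R_t(x)-\varphi(s)+\varphi(t)$ has mean zero, and
\begin{equation}\label{eq:credit}
\int\psi_t(x)e^{-R_t(x)}\,d\omega(t)=\Phi(s)\big(1+\Gamma(x)\big),\qquad\text{where }\ \Gamma(x):=\int(e^{-d}-1+d)\,d\pi\ge0 .
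\end{equation}

The measure $\pi$ has density bounded below by a positive absolute constant on $[s-21,s]\cap[0,\infty)$. The same is true of its atom if $s\le21$. Also, $R_t(x)$ is non-increasing in $t$. Hence there is an absolute $c\in(0,1/2)$ such that every $x$ with $\Gamma(x)\le2c$ satisfies, for $t\ge0$,
\[
\tfrac12\le R_t(x)\le22\quad\text{if }1\le g(x)-t\le20,\qquad\qquad R_t(x)\ge10\quad\text{if }g(x)-t\ge18 .
\]
Call such $x$ \emph{regular}, and let $r_t$ be the contribution of the regular elements to $m(\psi_t)$. By~\eqref{eq:credit},
\[
\int\Phi(g)\le\int n_t\,d\omega(t),\qquad\text{where }\ n_t:=(1-c)m(\psi_t)+cr_t\le m(\psi_t).
\]

Let $\alpha$ be a small absolute constant, and call $t$ \emph{exceptional} if $p(\psi_t)<\alpha k$. We always have $m(\psi_t)\le(1+2\e)k$ by~\eqref{eq:crude}, while $m(\psi_t)\le k+\nu$ for non-exceptional $t$ by Lemma~\ref{lm:switch}. Suppose that $t$ is exceptional and $t'\in[t+1,t+2]$. The regular elements with $t+1\le g\le t+20$ have measure $O(\alpha k)$. Those with $g>t+20$ have $R_{t'}\ge10$, so they contribute at most $k/10$ to $r_{t'}$ by~\eqref{eq:crude}. Thus $r_{t'}\le k/4$ and $n_{t'}\le k-ck/2$.

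So an interval $[i,i+1)$ containing an exceptional $t$ creates an excess of $O(\e k\Phi(i))$ in $\int(n_t-k)\,d\omega$, while $[t+1,t+2]$ provides a deficit of at least $ck\Phi(i)/4$. Each $t'$ is used for at most three integers $i$. As $\e$ is much smaller than $c$, this proves~\eqref{eq:start}.
\end{proof}

\subsection{An inequality that is tight for $k$ antichains}

For $0\le y\le1$, put $\ell(y):=y\log(1/y)$ and $F(y):=y+\ell(y)$. For $y>1$, put $\ell(y):=0$ and $F(y):=1$. If $y=e^{-s}<1$, then $1-F(y)=\int_0^sre^{-r}dr$ and $F'(y)=s$. The supremum of $s^{-1}\int_0^sre^{-r}dr$ is strictly less than $1/e$. So we can fix an absolute constant $\lambda>1$ such that
\begin{equation}\label{eq:F}
1-F(y)\le\exp(-e\lambda^4y)\qquad\text{for all }y\ge0 .
\end{equation}
Define
\[
\Theta_j(t):=\int\big(1-F(G_je^{-t})\big).
\]
Then $\Theta_j=M_j+O(k)$ and $\Theta_j'(t)=\int\ell(G_je^{-t})$.

\begin{lemma}\label{lm:anti}
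There is an absolute constant $c_2>0$ with the following property. Suppose that $\Theta_j'(t)\le c_2k$. Put $f:=G_je^{-t}$, $R:=Kf$, $y:=\min(1,\lambda f)$, $Z:=\{R<e\lambda\}$ and $\Xi:=\int_Z(\ell(y)+yR)$. Then
\[
\Theta_{j+1}(t+1+\log\lambda)-\Theta_j(t)\le\min\Big(h-c_2\Xi+\nu,\ \int_Zy+\Xi\Big).
\]
\end{lemma}

\begin{proof}
Denote the left-hand side by $\Delta$. We have $F(f)\le y+\ell(y)/\lambda$ and $F(f)\le1$. So~\eqref{eq:F} gives
\[
\Delta=\int\Big(F(f)-F\big(\tfrac R{e\lambda}\big)\Big)\le\int F(f)\Big(1-F\big(\tfrac R{e\lambda}\big)\Big)\le\int_Z\big(y+\ell(y)/\lambda\big)e^{-\lambda^3R}.
\]
This implies the second bound. Let $\beta:=(1+1/\lambda)/2$ and $T:=\int_Z(y+\beta\ell(y))e^{-\lambda^2R}$. Then $\Delta\le T-c\,\Xi$ for an absolute $c>0$, and $\int_Zy\le T+O(\Xi)$.

Sample with $\psi:=\lambda y\one_Z$, and put $X:=v+\beta\sum_{a\in A}\log(1/y(a))$. Since $K\psi\le\lambda^2R$, we have $\E X\ge\lambda T$.

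The sum of $\log(1/y)$ over all of $\Pi$ has mean at most $\lambda^2\Theta_j'(t)\le\lambda^2c_2k$, and Lemma~\ref{lm:conc} applies to it with $D=1$. By~\eqref{eq:tails}, if $c_2$ is small, the event that $|A|\le k$ and $X>(1+\lambda)k/2$ has negligible probability. Its contribution to $\E X$ is also negligible, as $\E X^2=O(k^4)$.

For $i>k$, the AM--GM inequality and~\eqref{eq:vol} give
\[
\E\big(e^X\one_{|A|=i}\big)=\lambda^i\int_{A\subseteq Z,\,|A|=i}\ \prod_{a\in A}y(a)^{1-\beta}\,d\mathrm{vol}(A)\le\frac{(\lambda h)^i}{i!}\cdot\frac1h\int_Zy .
\]
Hence, by Jensen's inequality,
\[
\lambda T\le\log\Big(e^{(1+\lambda)k/2}+\frac{e^{\lambda h}}h\int_Zy\Big)+\nu\le\lambda h+\frac{T+O(\Xi)-h}h+\nu .
\]
Thus $T\le h+O(\Xi/k)+\nu$, which proves the first bound.
\end{proof}

\subsection{An approximate inequality that always applies}

Put $a:=\e^{2/3}$, and let $\overline M_j$ be the convolution of $M_j$ with the density $\frac a2e^{-a|t|}$. It is $O(k)$-Lipschitz and equals $M_j+O(k/a)$.

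\begin{lemma}\label{lm:step}
For all $j$ and $u$, at least one of the following holds:
\begin{align*}
\text{\rm(A)}\qquad&\E\,\overline M_{j+1}(u+\xi+\log w+\e)\le\overline M_j(u)+h+O(\eta\e k),\\
\text{\rm(C)}\qquad&\E\,\overline M_{j+1}(u+\xi+\log w-\e)\le\overline M_j(u)+k+O(\eta\e k).
\end{align*}
\end{lemma}

\begin{proof}
Let $\omega(t):=\frac a2e^{-a|t-u|}$, $g:=\log G_j$ and $z:=\log(G_{j+1}/w)\le g$, where the value $-\infty$ is allowed. Put
\[
\Delta:=\E\,\overline M_{j+1}(u+\xi+\log w)-\overline M_j(u),\qquad d:=\int\omega(z)=O(k).
\]
The left-hand sides of (A) and (C) equal $\overline M_j(u)+\Delta\pm\e d(1+O(a))$. So it suffices to prove two statements: that $\Delta\le h+O(a^2k)$, and that if $\Delta\ge k$ then $d=O(\eta k)$ or $d\ge k-O(\eta k)$.

Let $\psi_t:=\one_{g>t}/w$, $R_t:=K\psi_t$ and $\widetilde R_t:=\max(z-t,0)$. Define
\[
\mu_t:=\int_{g>t}e^{-R_t},\qquad H_t:=\int_{g>t}\big(e^{-R_t/2}-e^{-\widetilde R_t/2}\big)^2 .
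\]
By~\eqref{eq:crude}, $\mu_t\le h+o(k)$. Also, $\Delta=\int\omega(t)\big(\int_{g>t}e^{-\widetilde R_t}\big)dt$.

Fix an element $x$. If $z=-\infty$, then $R_t=\widetilde R_t=0$. Otherwise put $s_t:=R_t-\widetilde R_t$ and $X_t:=1-e^{-s_t/2}$, so that $s_t\ge2X_t$ and $e^{-s_t}-1=X_t^2-2X_t$. Both $R_t$ and $\widetilde R_t$ vanish for $t\ge g$, and $\int e^tR_t\,dt=e^z=\int e^t\widetilde R_t\,dt$. Therefore
\[
\int_{t<g}\omega(t)\big(e^{-R_t}-e^{-\widetilde R_t}\big)dt=\int_{t<g}\Big(\omega(t)e^{-\widetilde R_t}(e^{-s_t}-1)+\omega(z)e^{t-z}s_t\Big)dt .
\]
For $t\ge z$ we have $s_t\ge0$ and $\omega(z)e^{t-z}\ge\omega(t)$, so the last integrand is at least $\omega(t)X_t^2$. For $t<z$, writing $r:=\omega(z)/\omega(t)$, it is at least
\[
\omega(t)e^{t-z}\big(X_t^2+2(r-1)X_t\big)\ge\omega(t)e^{t-z}\big(X_t^2/2-2(r-1)^2\big).
\]
As $|\log r|\le a|t-z|$, the negative term integrates to $O(a^2\omega(z))$. Integrating over $x$, we obtain
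\begin{equation}\label{eq:hell}
\int\omega(t)\big(\mu_t-H_t/2\big)dt\ge\Delta-O(a^2k).
\end{equation}
This proves the first statement.

Suppose now that $\Delta\ge k=h-\e k$. On $I:=\{t:|t-u|\le a^{-1}\log(1/\eta)\}$ we have $\omega\ge\eta a/2$. Call $t\in I$ \emph{good} if $h-\mu_t+H_t\le\e^{1/6}k$. By~\eqref{eq:hell}, the other points of $I$ have total length $O(\e^{1/6}/\eta)$. Put
\[
p_t:=\int_{g>t}R_te^{-R_t},\qquad\widetilde p_t:=\int\widetilde R_te^{-\widetilde R_t}.
\]
The integrals of $e^{-R_t/2}$ and of $e^{-\widetilde R_t/2}$ over $\{g>t\}$ are $O(k)$. This follows from~\eqref{eq:crude} and~\eqref{eq:local}, since $R_t\le e^{z-t}\le1$ on $\{z\le t<g\}$. The function $X^2\log X$ has derivative $O(\sqrt X)$ on $[0,1]$. So the Cauchy--Schwarz inequality gives $|p_t-\widetilde p_t|=O(\sqrt{kH_t})$, which is $O(\e^{1/12}k)$ for good $t$.

We claim that no good $t$ has $\eta k\le\widetilde p_t\le(1-\eta)k$. Take $\delta$ from Lemma~\ref{lm:switch} for $\alpha=\eta/4$. We may assume that $\delta$ is much smaller than $\eta$, and that $\e$ is much smaller than $\delta$. For such a $t$ we would have $p((1+\delta)\psi_t)\ge p_t/w-O(\delta k)\ge\eta k/4$, and
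\[
m((1+\delta)\psi_t)\ge\frac{1+\delta}w(\mu_t-\delta p_t)\ge\big(1+\delta\eta-\delta^2-O(\e^{1/12})\big)k>k+1 .
\]
This contradicts Lemma~\ref{lm:switch}.

The function $\widetilde p_t$ is $O(k)$-Lipschitz in $t$. Hence it is at most $2\eta k$ throughout $I$, or at least $(1-2\eta)k$ throughout $I$. Finally, $\int\omega(t)\widetilde p_t\,dt=d(1+O(a))$, and $\omega$ has mass $\eta$ outside $I$. The second statement follows.
\end{proof}

\section{Stability from the chain count inequalities}\label{se:stab}

\subsection{Notation and some preliminary results}

Let $H$ be the comparability graph or the incomparability graph of $P$, with every element regarded as adjacent to itself. Put $\zeta:=k^{-4}$ and $L:=\frac12\log k$. A set $S\subseteq P$ is a \emph{near-clique} if, for each $x\in S$, the non-neighbours of $x$ in $S$ have measure at most $\zeta$. A \emph{block} is a near-clique of measure at least $h-\zeta$. The aim of this section is the following result.

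\begin{theorem}[Stability]\label{th:stab}
For one of the two choices of $H$, there are $k$ pairwise disjoint blocks.
\end{theorem}

In a near-clique of measure at least $k/2$, all but an $O(k^{-3})$ proportion of the $k$-tuples span cliques. So, by Lemma~\ref{lm:link}, every near-clique has measure at most $h+O(k^{-3})$.

\begin{lemma}\label{lm:exch}
If a near-clique $S$ meets a block $C$ and $\sigma(S\setminus C)\ge k^{-2}$, then $\sigma(S)\le h-L$.
\end{lemma}

\begin{proof}
We may assume that $\sigma(S)\ge k/2$. Take $x\in S\cap C$. The tuples in $C^k$ contribute $1-O(k^{-3})$ to $N_k(x)$. Those in $S^k\setminus C^k$ contribute at least $\frac14k^{-2}(\sigma(S)/h)^k$. By Lemma~\ref{lm:link}, $(\sigma(S)/h)^k=O(1/k)$, which gives the claim.
\end{proof}

Next, we exclude mixtures of the two extremal structures.

\begin{lemma}\label{lm:dich}
One of the following holds simultaneously for $M$ and $M^*$ and for all $0\le j\le k$:
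\[
\text{\rm(A)}\quad M_j\big((1+2\e)j\big)\le hj+O(\eta\e k^2),\qquad\qquad
\text{\rm(C)}\quad M_j(j)\le kj+O(\eta\e k^2).
\]
\end{lemma}

\begin{proof}
Let $u_0:=0$. Given $u_j$, choose an alternative of Lemma~\ref{lm:step} that holds at $(j,u_j)$, and let $u_{j+1}:=u_j+\xi+\log w\pm\e$ accordingly, with a fresh $\xi$. Let $s_j$ be the number of steps of type (A) among the first $j$. By Kolmogorov's maximal inequality, there is an outcome in which the martingale parts of $u_j$ and of $\overline M_j(u_j)$ are $O(k^{1/2})$ and $O(k^{3/2})$ for all $j\le k$. Then $u_j=j+2\e s_j+O(\e^2k)$, and so
\begin{equation}\label{eq:path}
M_j(j+2\e s_j)\le kj+\e ks_j+O(\eta\e k^2).
\end{equation}
Define $s^*_j$ in the same way, and put $s:=s_j+s^*_{k-j}$.

Add~\eqref{eq:path} to its counterpart for $M^*_{k-j}$. The two arguments sum to $k+2\e s$, and the two bounds sum to $k^2+\e ks+O(\eta\e k^2)$. If $s\ge k/2$, then $k+2\e s\ge h$, and~\eqref{eq:twoM} gives $s\ge k-O(\eta k)$. If $s<k/2$, increase one argument by $\e(k-2s)$. By Lemma~\ref{lm:chain}(a), this adds at most $\e k(k-2s)+O(k)$ to the bound. Now~\eqref{eq:twoM} gives $s=O(\eta k)$.

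As $s$ changes by at most one when $j$ does, the same case occurs for every $j$. Taking $j=0$ and $j=k$, we see that $s_k$ and $s^*_k$ are both $k-O(\eta k)$ or both $O(\eta k)$. The lemma follows from~\eqref{eq:path}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:stab} in Case (A)}

Let $H$ be the incomparability graph, and put $b:=1+\log\lambda\ge1+2\e$. By Lemma~\ref{lm:dich} for $M^*$ and~\eqref{eq:twoM},
\begin{equation}\label{eq:lower}
\Theta_j(t)\ge hj-O(\eta\e k^2)\qquad\text{whenever }0\le j\le k\text{ and }t\ge(1+2\e)j-\e k .
\end{equation}

Start at $(j,t)=(0,0)$, where $\Theta_0(0)=0$. For $j=0,\dots,k-1$, do the following. First decrease $t$ continuously, if necessary, until $\Theta_j'(t)\le c_2k$. Let $y_j,R_j,Z_j,\Xi_j$ be the objects of Lemma~\ref{lm:anti} at this position. Then move to $(j+1,t+b)$. If $s$ is the total decrease so far, then at every moment $t=bj-s$ and
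\[
\Theta_j(t)\le hj-c_2ks-c_2\sum_{i<j}\Xi_i+\nu .
\]
As $\eta$ is much smaller than $c_2$, inequality~\eqref{eq:lower} shows that $s$ never reaches $\e k/2$. So we finish at $j=k$ with $t\ge h+\e k/2$. There $\Theta_k(t)=kh+\nu$, since $G_k\le e^h$ by~\eqref{eq:two}. Hence $s$ and all $\Xi_j$ are negligible, and each of the $k$ moves increases $\Theta$ by $h+\nu$. By Lemma~\ref{lm:anti}, $\int_{Z_j}y_j\ge h-\nu$.

Let $S_j:=\{y_j\ge1/2,\ R_j\le1/k\}$. On $Z_j\setminus S_j$ we have $y_j\le2\ell(y_j)+ky_jR_j$, so $\sigma(S_j)\ge h-\nu$. Since $K\one_{S_j}\le2\lambda R_j$, the comparable pairs in $S_j$ have measure $O(\Xi_j)=\nu$. Deleting a set of negligible measure turns $S_j$ into a block. Finally, the successive positions $t$ increase, so $y_i\le\lambda R_j$ for $i>j$. Thus the sets $S_j$ are disjoint.\qed

\subsection{Proof of Theorem~\ref{th:stab} in Case (C)}

Let $H$ be the comparability graph, and put $J:=\lceil k/2\rceil+1$. We first remove the error term from Lemma~\ref{lm:dich}.

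\begin{claim}\label{cl:barrier}
If $h/2-\e k/4\le t\le2k$, then $\Omega_J(t)\le k(t-\gamma)+\nu$.
\end{claim}

\begin{proof}
Let $D_j(t):=\Omega_j(t)-k(t-\gamma)$. Fix a negligible $\nu_0>0$ that exceeds the errors in Lemmas~\ref{lm:chain} and~\ref{lm:start}. Put $b:=1+\e/4$, $\theta:=\e/10$ and
\[
B(s):=c_1k\theta^{-1}\log(1+e^{-\theta s}).
\]
Then $B(s)\ge-c_1ks$ and $-c_1k<B'(s)<0$. Also, $B(s)-B(s+b)\ge be^{-\theta b}|B'(s)|>|B'(s)|$. We show by induction on $j\le J$ that
\[
D_j(t)<B(t-bj-\e k/10)+(j+1)\nu_0\qquad\text{for }j\le t\le2k .
\]
The case $j=J$ implies the claim.

For $j=0$, use Lemma~\ref{lm:start} when $t\ge\e k/20$. For smaller $t$, use the bound $D_0(t)\le O(k)$, which follows from Lemma~\ref{lm:chain}(a).

Consider $j+1$. The inequality holds at $t=j+1$ by Lemma~\ref{lm:dich}, as $\eta$ is much smaller than $c_1$. Suppose that it first fails at $t$, and put $s:=t-b(j+1)-\e k/10$. Then $D_{j+1}(t)=B(s)+(j+2)\nu_0$ and $D'_{j+1}(t)\ge B'(s)>-c_1k$. So Lemma~\ref{lm:chain}(b) applies, and gives
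\[
B'(s)+B(s)+(j+2)\nu_0\le D_j(t)+\nu_0<B(s+b)+(j+2)\nu_0 ,
\]
a contradiction.
\end{proof}

For $|t-h/2|\le1$, put $f:=G_Je^{-t}$ and $f^*:=G_J^*e^{t-h}$. By Claim~\ref{cl:barrier},
\[
\int\frac1{1+f}=\E\,\Omega_J(t-\log\xi)\le kt+\nu,\qquad\text{and likewise}\qquad\int\frac1{1+f^*}\le k(h-t)+\nu .
\]
On the other hand, $ff^*\le N^{\rm c}_{k+2}\le1$ by~\eqref{eq:two}, so
\[
\frac1{1+f}+\frac1{1+f^*}-1=\frac{1-ff^*}{(1+f)(1+f^*)}\ge(1-N^{\rm c}_{k+2})\,W,\qquad\text{where }W:=\frac f{(1+f)^2}.
\]
Since $\sigma(P)=kh+\nu$, we conclude that $\int(1-N^{\rm c}_{k+2})W=\nu$ and $\int1/(1+f)=kt+\nu$. By the mean value theorem, we can fix $t$ so that $\int W=k+\nu$. By Markov's inequality, there is a set $P_0\subseteq P$ on which $N^{\rm c}_{k+2}\ge1-\nu$ and for which
\begin{equation}\label{eq:weight}
\int_{P_0}W\ge k-\nu .
\end{equation}

The next claim is a stability form of the Loomis--Whitney inequality. We prove it by entropy, in the manner of~\cite{EFKY}.

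\begin{claim}\label{cl:block}
For each $x\in P_0$ there is a block $C(x)$ consisting of neighbours of $x$.
\end{claim}

\begin{proof}
Let $(X_1,\dots,X_{k+2})$ be uniform on the tuples counted by $N:=N^{\rm c}_{k+2}(x)$. Let $E_i$ be the entropy of $(X_1,\dots,X_i)$ with respect to the reference measure $(\sigma/h)^i$. By symmetry, $E_i$ is concave in $i$. Also $E_0=0$, $E_k\le0$ by Lemma~\ref{lm:link}, and $E_{k+2}=\log N=\nu$. Hence every $E_i$ is negligible.

Let $q$ be the density of $X_1$ with respect to $\sigma/h$. The relative entropy of our tuple with respect to $k+2$ independent copies $X_i'$ of $X_1$ is $(k+2)E_1-E_{k+2}=\nu$. By Pinsker's inequality, the two laws have negligible total variation distance. So w.o.p.\ $X_1'$ and $X_2'$ are adjacent and $\prod_iq(X_i')=1+\nu$. Resampling one coordinate shows that w.o.p.\ $q(X_1')/q(X_2')=1+\nu$, and therefore $q(X_1')=1+\nu$.

Thus there is a set of probability $1-\nu$ on which $q=1+\nu$. It consists of neighbours of $x$, it has measure $h+\nu$, and its non-adjacent pairs have negligible measure. Deleting a set of negligible measure leaves a block.
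\end{proof}

Let $C_1,\dots,C_r$ be a maximal family of disjoint blocks. For $x\in P_0$, the block $C(x)$ meets some $C_i$. By Lemma~\ref{lm:exch}, $\sigma(C(x)\setminus C_i)<k^{-2}$, and so $\sigma(C_i\setminus C(x))\le2k^{-2}$. Thus $x\in C_i\cup F_i$, where $F_i$ consists of the elements outside $C_i$ whose non-neighbours in $C_i$ have measure at most $2k^{-2}$.

Average $N_k(y)$ over $y\in C_i$, counting the tuples inside $C_i$ and those with one entry in $F_i$ and the rest in $C_i$. This gives $1\ge1-O(k^{-3})+(1-o(1))k\sigma(F_i)/h$. Hence $\sigma(F_i)=O(k^{-3})$.

Finally, list the points of $C_i$ along a linear extension in which $f$ is non-decreasing, and let $s(x)$ be the integral of $f$ over the points before $x$. Then $f(x)\ge Kf(x)\ge s(x)-2\zeta f(x)$. Therefore
\[
\int_{C_i}W\le\int_0^\infty\Big(1+\frac s{1+2\zeta}\Big)^{-2}ds=1+2\zeta .
\]
By~\eqref{eq:weight}, $r(1+O(k^{-3}))\ge k-\nu$, and so $r\ge k$.\qed

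\section{The exact result}\label{se:exact}

Let $H$ and the blocks $C_1,\dots,C_k$ be given by Theorem~\ref{th:stab}. Call the set of non-neighbours of $x$ in $C_j$ the \emph{window} of $x$ in $C_j$, and denote its measure by $w_j(x)$. Counting the tuples inside each block, we get from Lemma~\ref{lm:link} that
\begin{equation}\label{eq:windows}
\sum_{j=1}^ke^{-w_j(x)}\le1+o(1)\qquad\text{for every }x\in P .
\end{equation}
(The terms with $w_j(x)>2\log k$ contribute only $o(1)$.) Since $2e^{-1/2}>1$, the sets
\[
V_i:=\{x\in P: w_i(x)\le1/2\}\supseteq C_i
\]
are disjoint. Call a non-adjacent pair inside some $V_i$ \emph{wrong}. The following lemma provides both strictness and flip-aversion.

\begin{lemma}\label{lm:trans}
Let $T=\{x\}$ with $x\notin V_1\cup\dots\cup V_k$ and $I=\{1,\dots,k\}$, or let $T=\{x,y\}$ be a wrong pair in $V_i$ and $I=\{1,\dots,k\}\setminus\{i\}$. Then the tuples in $\prod_{j\in I}C_j$ that together with $T$ form an independent set of $H$ have measure at least $10^k$.
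\end{lemma}

\begin{proof}
In both situations, each element of $T$ has a window of measure greater than $1/2$ in each $C_j$ with $j\in I$.

\medskip\noindent\textbf{Case I:} $H$ is the incomparability graph.\medskip

If an element lies between two elements of a block, then its window there has measure at most $2\zeta$. So each larger window lies entirely above or entirely below the element. Let $C$ and $C'$ be two of our blocks and let $z\in C$. Apply Lemma~\ref{lm:exch} to $z$ together with its neighbours in $C'$. It shows that the window of $z$ in $C'$ has measure at least $L-1$.

Let $C_-$ consist of the elements of $C$ that lie below their windows in $C'$, and let $C_+:=C\setminus C_-$. Define $C'_\pm$ symmetrically. If $C_-$ and $C_+$ were both non-empty, then all four sets would have measure at least $L-1$. But $C_-\cup C'_-$ and $C_+\cup C'_+$ are near-cliques, and one of them has measure at least $h-\zeta$, contrary to Lemma~\ref{lm:exch}. By transitivity, we may therefore number the blocks so that, for $j<j'$, every element of $C_j$ is below its window in $C_{j'}$ and every element of $C_{j'}$ is above its window in $C_j$.

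If $T=\{x\}$, then for some $0\le j\le k$ the element $x$ is above its windows in $C_1,\dots,C_j$ and below the others. Now let $T=\{x,y\}$ with $x<y$. If $i>1$, then $x$ is above its window in $C_{i-1}$, as otherwise $w_i(x)\ge L-1$. Similarly, if $i<k$, then $y$ is below its window in $C_{i+1}$. In both situations we extend $T$ to a chain downwards and upwards, one block at a time. The resulting tuples have measure at least $(L-1)^{k-3}/4\ge10^k$.

\medskip\noindent\textbf{Case II:} $H$ is the comparability graph.\medskip

Let $a_j(z)$ and $b_j(z)$ be the measures of $C_j\cap\dn z$ and $C_j\cap\up z$, so that $a_j(z)+b_j(z)=h-w_j(z)+o(1)$. For $j\ne l$, Lemma~\ref{lm:exch} applied to $(C_j\cap\dn z)\cup(C_l\cap\up z)$ gives
\begin{equation}\label{eq:jump}
a_j(z)+b_l(z)\le h-L\qquad\text{if }a_j(z),b_l(z)\ge1/k .
\end{equation}
In particular, $a_j(z)+b_l(z)\le h+o(1)$ for all $j$, $l$ and $z$.

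List each block along a linear extension, and let the \emph{position} of $z\in C_j$ be the measure of the elements before it. It differs from $a_j(z)$ by at most $\zeta$. By~\eqref{eq:jump}, two elements of different blocks are incomparable if their positions lie in $[2/k,h-2/k]$ and differ by at most $L/2$.

For $j\in I$, put $\alpha_j:=\max_{z\in T}a_j(z)$ and $\beta_j:=\max_{z\in T}b_j(z)$. The elements of $C_j$ with positions in
\[
U_j:=[\alpha_j+2/k,\ h-\beta_j-2/k]
\]
are incomparable to all of $T$. We claim that, for all $j,l\in I$,
\begin{equation}\label{eq:helly}
\alpha_j+\beta_l\le h+3,\qquad h-\alpha_j-\beta_j\ge\min\Big(L-3,\ \min_{z\in T}w_j(z)\Big)-o(1).
\end{equation}
Only the mixed sums $a_j(x)+b_l(y)$, for a wrong pair $\{x,y\}$, need attention. As $x$ and $y$ are incomparable, $a_i(x)+b_i(y)\le h+o(1)$. Also $a_j(x)\le h-b_i(x)+o(1)\le a_i(x)+1$, and similarly $b_l(y)\le b_i(y)+1$. This gives the first inequality. The second is clear if $a_j(x)<1/k$ or $b_j(y)<1/k$. Otherwise, note that $b_i(x)\ge1/k$ or $a_i(y)\ge1/k$. So~\eqref{eq:jump} improves one of the last two estimates (with $l=j$) by $L$, which proves~\eqref{eq:helly}.

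By~\eqref{eq:helly} and~\eqref{eq:windows}, every interval $U_j$ has length at least $1/3$, all but $O(1)$ of them have length at least $20$, and all of them come within distance $4$ of a common point. Choose in each $U_j$ a subinterval of length $\min(20,|U_j|)$ within distance $30$ of this point. Any choice of elements with positions in these subintervals extends $T$ to an antichain. These choices have measure at least $19^{k-O(1)}\ge10^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If some $x$ lay outside $V_1\cup\dots\cup V_k$, then Lemma~\ref{lm:trans} would give $N_k(x)\ge10^kk!/h^k>1$, contrary to Lemma~\ref{lm:link}. So the sets $V_i$ partition $P$, and $\sigma(V_i)\le kh-(k-1)(h-\zeta)\le h+1$.

Let $s$ be the mass of one element and let $\mathcal W$ be the set of wrong pairs. A wrong pair in $V_i$ lies in at most $((h+1)/s)^{k-1}/(k-1)!\le3^ks^{1-k}$ of the $(k+1)$-subsets of $V_i$. By Lemma~\ref{lm:trans}, it lies in at least $10^ks^{1-k}$ homogeneous $(k+1)$-sets that have exactly one element in each other part, and each such set determines the pair. Hence
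\[
t_k(n)\ge\Lambda_k(P)\ge\sum_{i=1}^k\binom{|V_i|}{k+1}+(10^k-3^k)s^{1-k}|\mathcal W| .
\]
By convexity, the sum is at least $t_k(n)$, with equality only when the sizes $|V_i|$ differ by at most one. Thus $\Lambda_k(P)=t_k(n)$, the partition is balanced, there are no wrong pairs, and every homogeneous $(k+1)$-set lies inside a part. Conversely, a poset with such a partition has exactly $t_k(n)$ homogeneous $(k+1)$-sets. The posets of Example~\ref{ex} have dimension two, so $m_k(n)=t_k(n)$ as well.
\end{proof}

\section{Concluding Remarks}

We have not computed $k_0$, and our proof says nothing about small $k$. The assumption $n\ge k^{2k}$ is used to absorb the errors caused by cloning and by repeated elements, and to make the mass of one element negligible. So the question of Samotij and Sudakov is not settled here for smaller $n$.

The description of the extremal posets in Theorem~\ref{th:main} does not extend to all $n$. For $n=k^2+k+1$, there are posets with $t_k(n)$ homogeneous $(k+1)$-sets, among which both chains and antichains occur~\cite{SS}.

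\end{document}
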